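\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}

\title{A first-moment proof of the tournament intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Bollob\'as and Scott, Yang and Zeng proved that the positive and negative discrepancies of two tournaments of order $n$ have product $\Omega(n^3)$. We give a short, self-contained proof that computes one expectation. It shows more: \emph{each} of the two discrepancies is at least $n^{3/2}/600$. The same construction proves Yang and Zeng's theorem on oriented graphs.
\end{abstract}

\section{Introduction}

Let $D$ and $H$ be oriented graphs of order $n$ with $p\binom n2$ and $q\binom n2$ arcs. For a bijection $\pi\colon V(D)\to V(H)$, put
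\[
F(\pi)=|\pi(E(D))\cap E(H)|-\frac{pq}{2}\binom n2 .
\]
This has mean zero when $\pi$ is uniformly random. The positive and negative discrepancies are $\disc^+(D,H)=\max_\pi F(\pi)$ and $\disc^-(D,H)=-\min_\pi F(\pi)$.

\paragraph{Previous results.}
Spencer \cite{S71,S80} proved that $\disc^+(T,U)=\Omega(n^{3/2})$ for tournaments $T,U$ when $U$ is transitive, and that this order is best possible. Bollob\'as and Scott \cite{BSh,BSr} asked whether, for every pair of tournaments, at least one of the two discrepancies is $\Omega(n^{3/2})$. Yang and Zeng \cite[Theorem 1.3]{YZ1} answered this by proving that
\begin{equation}\label{eq:YZ}
\disc^+(T,U)\,\disc^-(T,U)\ge cn^3\qquad(n\ge2)
\end{equation}
for an absolute constant $c>0$. For oriented graphs with $16/n\le p,q\le1-16/n$, they bounded the product below by $c\,(p(1-p)q(1-q))^6n^3$ \cite[Theorem 1.4]{YZ1}. They later proved a product inequality for weighted digraphs \cite[Theorem 1.7]{YZ2}, from which \eqref{eq:YZ} can also be deduced.

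\paragraph{Results of this note.}

\begin{theorem}\label{thm:main}
Any two tournaments $T,U$ of order $n\ge2$ satisfy
\[
\disc^+(T,U)\ge\frac{n^{3/2}}{600}\qquad\text{and}\qquad \disc^-(T,U)\ge\frac{n^{3/2}}{600}.
\]
In particular, \eqref{eq:YZ} holds with $c=600^{-2}$.
\end{theorem}

\begin{theorem}\label{thm:oriented}
If $D,H$ are oriented graphs as above with $16/n\le p,q\le1-16/n$, then
\[
\disc^+(D,H)\,\disc^-(D,H)\ge10^{-13}\bigl(p(1-p)q(1-q)\bigr)^4n^3 .
\]
\end{theorem}

\paragraph{What is new.}
Both \cite{YZ1} and \cite{YZ2} follow the two-stage method of \cite{BSh}. They first estimate the effect of one transposition on a random bijection, and then apply an amplification lemma to obtain a product bound. In \cite{YZ1} the first stage uses an orthogonal decomposition, several norm and covariance identities, and a martingale inequality. Our proof of Theorem~\ref{thm:main} replaces both stages by the exact evaluation of one expectation. The new observation is that, under a suitable majority rule, the unwanted terms cancel by skew-symmetry.

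The one-sided conclusion of Theorem~\ref{thm:main} also appears to be new. By itself, \eqref{eq:YZ} gives only $\disc^\pm(T,U)=\Omega(n)$, whereas Theorem~\ref{thm:main} extends Spencer's sharp bound to all pairs of tournaments. Theorem~\ref{thm:oriented} implies \cite[Theorem 1.4]{YZ1}. Its exponent $4$ can also be obtained by combining \cite{YZ2} with a lemma from \cite{BSg}, so there we claim only the short proof.

\paragraph{Credit.}
Swapping within disjoint pairs, alternating sums on four vertices, and the use of a polynomial to trade $\disc^+$ against $\disc^-$ (needed only for Theorem~\ref{thm:oriented}) come from Bollob\'as and Scott \cite{BSg,BSh}. Choosing half of the signs at random and the rest by majority is the classical ``unbalancing lights'' argument \cite[Section 2.5]{AS}. The four-vertex identity in Step~3 below also appears in \cite{YZ2}. No result from these sources is assumed.

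\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $a(u,u')=1$ if $u\to u'$ in $T$ and $a(u,u')=-1$ if $u'\to u$. Define $b$ in the same way from $U$. Then
\begin{equation}\label{eq:F}
F(\pi)=\frac12\sum_{\{u,u'\}}a(u,u')\,b(\pi u,\pi u').
\end{equation}
Reversing all arcs of $U$ negates $F$, so it suffices to bound $\disc^+(T,U)$. For $n=2,3$, the integer $2F$ is always odd and has mean zero, so $\max F\ge1/2$. Now let $n\ge4$ and $k=\lfloor n/4\rfloor\ge n/7$.

\paragraph{Step 1: random pairs.}
Order $V(T)$ and $V(U)$ independently and uniformly at random. Call the first $4k$ vertices of the two orderings
\[
u_1^+,u_1^-,\dots,u_{2k}^+,u_{2k}^-\qquad\text{and}\qquad v_1^+,v_1^-,\dots,v_{2k}^+,v_{2k}^- .
\]
For $i\ne j$, put
\[
\alpha_{ij}=\sum_{s,t=\pm1}st\,a(u_i^s,u_j^t),\qquad \beta_{ij}=\sum_{s,t=\pm1}st\,b(v_i^s,v_j^t).
\]
For $x\in\{\pm1\}^{2k}$, let $\pi_x$ send each $u_i^s$ to $v_i^{sx_i}$ and match the leftover vertices in order. Each term of \eqref{eq:F} then depends on at most two coordinates of $x$. The coefficient of $x_ix_j$ in the multilinear expansion of $b(v_i^{sx_i},v_j^{tx_j})$ is $st\beta_{ij}/4$. Hence $F(\pi_x)=f(x)$, where
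\begin{equation}\label{eq:f}
f(x)=c_0+\sum_ic_ix_i+\frac18\sum_{i<j}\alpha_{ij}\beta_{ij}\,x_ix_j
\end{equation}
and the coefficients depend only on the orderings. The constant $c_0$ is the average of $F(\pi_x)$ over $x$, and $\pi_x$ is uniformly random for each fixed $x$. So $\E c_0=0$. Since $f$ is affine in each variable, $f\le\disc^+(T,U)$ on the whole cube $[-1,1]^{2k}$.

\paragraph{Step 2: a majority vote.}
Let $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,2k\}$. For $i\in I$ and $j\in J$, put
\[
\varepsilon_{ij}=\sigma(\alpha_{ij})\,\sigma(\beta_{ij}),\qquad\text{where }\sigma(z)=1\text{ for }z\ge0\text{ and }\sigma(z)=-1\text{ for }z<0 .
\]
Note that $\varepsilon_{ij}$ is never zero. Let $x_j$ $(j\in J)$ be independent uniform signs, independent of the orderings, and set
\[
x_i=\sgn\Bigl(\sum_{j\in J}\varepsilon_{ij}x_j\Bigr)\in\{-1,0,1\}\qquad(i\in I).
\]
We compute $\E f(x)$. Write $\E_x$ for expectation with the orderings fixed, and let $M=\E|S|$, where $S$ is a sum of $k$ independent uniform signs.

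With the orderings fixed, $x$ and $-x$ have the same distribution, so the linear terms of \eqref{eq:f} have mean zero. By independence, so do the quadratic terms with both indices in $J$. Two kinds of terms remain. For both, fix $i\in I$ and put $y_j=\varepsilon_{ij}x_j$ for $j\in J$. Given the orderings, the $y_j$ are independent uniform signs, and $x_i=\sgn\sum_jy_j$.

\smallskip
\emph{Indices $i\in I$ and $j\in J$.} The $k$ numbers $\E_x[x_iy_j]$, $j\in J$, are equal by symmetry, and their sum is $M$. Thus
\begin{equation}\label{eq:cross}
\E_x[x_ix_j]=\varepsilon_{ij}M/k,
\end{equation}
and so $\E_x[\alpha_{ij}\beta_{ij}x_ix_j]=|\alpha_{ij}|\,|\beta_{ij}|\,M/k$.

\smallskip
\emph{Distinct indices $i,h\in I$.} We have $x_h=\sgn\sum_j\varepsilon_{ij}\varepsilon_{hj}y_j$, so $\E_x[x_ix_h]$ depends only on the products
\[
\varepsilon_{ij}\varepsilon_{hj}=\sigma(\alpha_{ij})\,\sigma(\alpha_{hj})\,\sigma(\beta_{ij})\,\sigma(\beta_{hj})\qquad(j\in J).
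\]
Exchange the pairs $(u_i^+,u_i^-)$ and $(u_h^+,u_h^-)$ in the ordering of $T$, leaving the ordering of $U$ alone. This interchanges $\alpha_{ij}$ and $\alpha_{hj}$ for every $j\in J$, so it preserves these products, and hence $\E_x[x_ix_h]$. It also preserves $\beta_{ih}$, but it replaces $\alpha_{ih}$ by $\alpha_{hi}=-\alpha_{ih}$. The exchange does not alter the distribution of the orderings, so $\E[\alpha_{ih}\beta_{ih}x_ix_h]=0$.

\smallskip
Only the $k^2$ terms indexed by $I\times J$ survive. As the two orderings are independent and uniform,
\begin{equation}\label{eq:main}
\disc^+(T,U)\ \ge\ \E f(x)=\frac{kM}{8}\,\E|\alpha_{12}|\;\E|\beta_{12}| .
\end{equation}

\paragraph{Step 3: the constants.}
By skew-symmetry, $\alpha_{12}$ is the sum of $a$ around the uniformly random $4$-cycle $u_1^+u_2^+u_1^-u_2^-$. For any four vertices $1,2,3,4$, the sums of $a$ around the cycles $1234$, $2314$ and $3124$ add up to
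\[
2\bigl(a(1,2)+a(2,3)+a(3,1)\bigr),
\]
because the terms involving vertex $4$ cancel. The bracket is odd, so the total has absolute value at least $2$. Taking the four vertices at random gives $\E|\alpha_{12}|\ge2/3$. Likewise $\E|\beta_{12}|\ge2/3$.

Finally, H\"older's inequality gives $k^3=(\E S^2)^3\le M^2\,\E S^4\le3k^2M^2$, so $M\ge\sqrt{k/3}$. By \eqref{eq:main},
\[
\disc^+(T,U)\ge\frac{k^{3/2}}{18\sqrt3}\ge\frac{(n/7)^{3/2}}{18\sqrt3}\ge\frac{n^{3/2}}{600}. \tag*{$\square$}
\]

\section{Proof of Theorem \ref{thm:oriented}}

The following lemma takes the place of the cycle identity in Step~3. It is due to Bollob\'as and Scott \cite{BSg}, with a smaller constant. We give a short proof, again by parity.

\begin{lemma}\label{lem:graph}
Let $g$ be the adjacency matrix of a graph with $n$ vertices and $p\binom n2$ edges, where $16/n\le p\le1-16/n$. For uniformly random distinct vertices $1,2,3,4$, let $\theta$ be the probability that $g_{12}+g_{34}\ne g_{13}+g_{24}$. Then $\theta\ge p^2(1-p)^2/75$.
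\end{lemma}

\begin{proof}
The hypothesis forces $n\ge32$. Choose distinct vertices $1,\dots,8$ uniformly at random. Each of the following seven equations fails with probability $\theta$:
\begin{gather*}
g_{12}+g_{34}=g_{13}+g_{24},\qquad g_{12}+g_{34}=g_{23}+g_{14},\\
g_{56}+g_{78}=g_{57}+g_{68},\qquad g_{56}+g_{78}=g_{67}+g_{58},\\
g_{15}+g_{26}=g_{12}+g_{56},\qquad g_{26}+g_{37}=g_{23}+g_{67},\qquad g_{15}+g_{37}=g_{13}+g_{57}.
\end{gather*}
If $g_{12}=g_{34}=1$ and $g_{56}=g_{78}=0$, they cannot all hold. Indeed, the first four would give $g_{13}=g_{23}=1$ and $g_{57}=g_{67}=0$, and the last three would then add up to $2(g_{15}+g_{26}+g_{37})=3$.

Reveal the pairs $12,34,56,78$ in turn. Any $r$ vertices meet at most $\frac{2r}{n}\binom n2$ pairs, so
\[
7\theta\ge p\Bigl(p-\frac4n\Bigr)\Bigl(1-p-\frac8n\Bigr)\Bigl(1-p-\frac{12}n\Bigr)\ge\frac3{32}\,p^2(1-p)^2 .
\]
The lemma follows, as $3/224>1/75$.
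\end{proof}

Define $a$ and $b$ from $D$ and $H$ as before, with value $0$ on non-adjacent pairs. The number of common arcs under $\pi$ is
\[
\frac12\sum_{\{u,u'\}}\Bigl(a(u,u')\,b(\pi u,\pi u')+|a(u,u')|\,|b(\pi u,\pi u')|\Bigr).
\]
Define $\bar\alpha_{ij},\bar\beta_{ij}$ like $\alpha_{ij},\beta_{ij}$, using $|a|,|b|$ in place of $a,b$. Step~1 gives $F(\pi_x)=f(x)$ with $\E c_0=0$, where the coefficient of $x_ix_j$ is now $(\alpha_{ij}\beta_{ij}+\bar\alpha_{ij}\bar\beta_{ij})/8$. Writing $P=\disc^+(D,H)$ and $N=\disc^-(D,H)$, we have $-N\le f\le P$ on $[-1,1]^{2k}$.

Choose $x$ as in Step~2, but with $\varepsilon_{ij}=\sigma(\bar\alpha_{ij})\sigma(\bar\beta_{ij})$. Then multiply its coordinates in $I$ by a parameter $\lambda\in[-1,1]$. The constant term, the linear terms and the terms with both indices in $J$ still have mean zero. Taking expectations gives
\begin{equation}\label{eq:quad}
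-N\le L\lambda+Q\lambda^2\le P\qquad(-1\le\lambda\le1),
\end{equation}
where the number $Q$ comes from the terms with both indices in $I$, and by \eqref{eq:cross}
\[
L=\frac{M}{8k}\sum_{i\in I,\,j\in J}\E\bigl[\varepsilon_{ij}\alpha_{ij}\beta_{ij}+|\bar\alpha_{ij}|\,|\bar\beta_{ij}|\bigr].
\]
Exchanging the $i$th and $j$th pairs in the ordering of $D$ negates $\alpha_{ij}$ and preserves $\bar\alpha_{ij}$, $\varepsilon_{ij}$ and $\beta_{ij}$. Hence $\E[\varepsilon_{ij}\alpha_{ij}\beta_{ij}]=0$. By Lemma~\ref{lem:graph} with $g=|a|$, the integer $\bar\alpha_{ij}$ is nonzero with probability at least $p^2(1-p)^2/75$, and similarly for $\bar\beta_{ij}$. Therefore
\begin{equation}\label{eq:L}
L\ge\frac{k^{3/2}}{8\sqrt3}\cdot\frac{\bigl(p(1-p)q(1-q)\bigr)^2}{75^2}>0 .
\end{equation}

We claim that \eqref{eq:quad} implies $PN\ge L^2/4$. Negating \eqref{eq:quad} and replacing $\lambda$ by $-\lambda$ interchanges $P$ and $N$ and negates $Q$, so we may assume $Q\le0$. Taking $\lambda=-1$ gives $N\ge L+|Q|$. We may therefore take $\lambda=L/(2N)$, which gives
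\[
P\ge L\lambda-N\lambda^2=\frac{L^2}{4N},
\]
as claimed. Since $n\ge32$, we have $k\ge n/5$. The theorem now follows from \eqref{eq:L}, because $4\cdot192\cdot5^3\cdot75^4<10^{13}$. \hfill$\square$

\section{Remarks}

\paragraph{Theorem~\ref{thm:oriented} has no one-sided version.}
Let $n=2m$ with $m$ odd. Let $D$ consist of all arcs from an $m$-set to its complement, and let $H$ be the disjoint union of two regular tournaments of order $m$. Both densities tend to $1/2$. If $\pi$ sends $r$ vertices of the $m$-set into the first tournament, the overlap is $r(m-r)\le m^2/4$. The mean overlap is $m^2/4-m^2/(8m-4)$, so $\disc^+(D,H)=O(n)$.

\paragraph{More than two oriented graphs.}
The extensions to $r$ tournaments or oriented graphs follow by averaging, as in \cite{YZ1}. Given $D_1,\dots,D_r$ with densities $p_1,\dots,p_r$, place $D_1$ and $D_2$ extremally and the others independently at random. Each arc common to the first two lies in all the others with probability $\rho=\prod_{\ell\ge3}(p_\ell/2)$. Thus the $r$-fold intersection can be made to exceed its mean by at least $\rho\disc^+(D_1,D_2)$, and to fall below it by at least $\rho\disc^-(D_1,D_2)$. For tournaments, both quantities are at least $2^{2-r}n^{3/2}/600$.

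\end{document}
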